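\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}

\title[Uniqueness of limits at infinity]{A sharp criterion for uniqueness of limits at infinity for homogeneous Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous Sobolev function on a metric measure space has the same limit along $p$-almost every infinite curve, provided the Poincar\'e constants of the balls about one point satisfy an integral test. The test is optimal, and it requires no doubling, completeness or chain condition. For $p>1$ it covers all spaces with a $(p,p)$-Poincar\'e inequality, whereas the $(q,p)$-Poincar\'e inequalities with $q<p$ do not suffice. For $p=1$ we determine all complete doubling spaces with a Poincar\'e inequality in which uniqueness fails. We also characterize, without doubling, when the infinite curves have positive modulus.
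\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be an unbounded metric space and let $\mu$ be a Borel regular measure that is positive and finite on balls. Fix $O\in X$ and write $|x|=d(O,x)$ and $V(r)=\mu(B(O,r))$. An \emph{infinite curve} is a locally rectifiable curve $\gamma:[0,\infty)\to X$ with unbounded image, and $\Gamma^\infty$ is the family of all such curves. For $1\le p<\infty$, the space $\dot N^{1,p}(X)$ consists of the locally integrable functions with an upper gradient in $L^p(X)$.

If $u\in\dot N^{1,p}(X)$, then the limit
\begin{equation}\label{limit}
u(\gamma(\infty)):=\lim_{t\to\infty}u(\gamma(t))
\end{equation}
exists and is finite for $p$-a.e.\ $\gamma\in\Gamma^\infty$. We say that \emph{uniqueness holds} if for each $u\in \dot N^{1,p}(X)$ there is $c\in\mathbb R$ with $u(\gamma(\infty))=c$ for $p$-a.e.\ $\gamma\in\Gamma^\infty$.

Koskela and Nguyen \cite[Theorem 1.1]{KN} proved uniqueness under three hypotheses: doubling, a $p$-Poincar\'e inequality, and an annular chain property. Their theorem has been extended to functions of bounded variation under hypotheses of the same kind \cite{LN}, and refined in Ahlfors regular spaces \cite{KKN}. The purpose of this paper is to find out what uniqueness actually requires.

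Let $\Lambda_p(r)$ be the least $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
\inf_{a\in\mathbb R}\int_{B(O,r)}|u-a|^p\,d\mu\le\Lambda\int_Xg^p\,d\mu
\end{equation}
for all bounded measurable $u$ and all upper gradients $g$ of $u$. We put $\Lambda_p(r)=\infty$ if there is no such $\Lambda$. Note that the energy is taken over the whole space. For a sequence $(m_j)_{j\ge1}$ in $(0,\infty]$, set
\[
\mathcal S_p(m_j):=\sum_{j\ge1}\Big(\frac{2^{jp}}{m_j}\Big)^{\frac1{p-1}}\quad\text{if }p>1,\qquad \mathcal S_1(m_j):=\sup_{j\ge1}\frac{2^j}{m_j},
\]
and define
\[
\mathcal P_p(O):=\mathcal S_p(\Lambda_p(2^j)),\qquad \mathcal R_p(O):=\mathcal S_p(V(2^j)).
\]
Our main result has a single hypothesis.

\begin{theorem}\label{thm-main}
Let $1\le p<\infty$. If $\mathcal P_p(O)=\infty$, then uniqueness holds.
\end{theorem}

For $p>1$ the hypothesis reads
\[
\int_1^\infty\Big(\frac{r}{\Lambda_p(r)}\Big)^{\frac1{p-1}}dr=\infty .
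\]
This is the classical volume test for $p$-parabolicity, with the Poincar\'e constant in place of the volume. It holds if $\Lambda_p(r)\lesssim r^p(\log r)^{p-1}$ for large $r$, and also if $\Lambda_p(r)\lesssim r^p$ merely along a sequence $r\to\infty$. Under the scale-invariant bound the limit can be identified.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and suppose that $\Lambda_p(r)\lesssim r^p$ for $r\ge1$. This is the case if $X$ supports a $(p,p)$-Poincar\'e inequality, and in particular if $X$ is doubling and supports a $p$-Poincar\'e inequality. Then uniqueness holds. If $\Mod_p(\Gamma^\infty)>0$, then the limit $c$ of $u\in\dot N^{1,p}(X)$ satisfies
\[
\lim_{r\to\infty}\frac1{V(r)}\int_{B(O,r)}|u-c|^p\,d\mu=0 .
\]
\end{corollary}

Thus for $p>1$ the chain property can be deleted from \cite[Theorem 1.1]{KN}. Doubling can be deleted too, once the Poincar\'e inequality is written in its $(p,p)$ form. Neither the growth condition nor the exponent on the left of \eqref{Lambda} can be relaxed.

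\begin{theorem}\label{thm-sharp}
\leavevmode
\begin{enumerate}
\item[I.] Let $1\le p<\infty$ and let $m_j\ge1$ be any sequence with $\mathcal S_p(m_j)<\infty$. Then there is a weighted real line on which $\Lambda_p(2^j)\lesssim m_j$ and uniqueness fails.
\item[II.] Let $1<p<\infty$. There is a proper geodesic space that supports a $(q,p)$-Poincar\'e inequality for every $1\le q<p$ and on which uniqueness fails.
\end{enumerate}
\end{theorem}

For $p=1$, Corollary \ref{cor} is false already on $\mathbb R$. Among doubling spaces we can describe the failure exactly. If $X$ is doubling and supports a $1$-Poincar\'e inequality, then its completion has finitely many ends, say $N$; see Section \ref{sec-ends}. Let $\Gamma_i$ be the family of infinite curves that eventually stay in the $i$-th end. If $\mathcal R_1(O)=\infty$, then $\Mod_1(\Gamma^\infty)=0$ by Lemma \ref{lem-thin}, so only the opposite case is of interest.

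\begin{theorem}\label{thm-one}
Suppose that $X$ is doubling and supports a $1$-Poincar\'e inequality, and that $\mathcal R_1(O)<\infty$.
\begin{enumerate}
\item[I.] The families $\Gamma_1,\dots,\Gamma_N$ contain $1$-a.e.\ infinite curve. For each $u\in\dot N^{1,1}(X)$ there is $(c_1,\dots,c_N)\in\mathbb R^N$ such that $u(\gamma(\infty))=c_i$ for $1$-a.e.\ $\gamma\in\Gamma_i$.
\item[II.] If $N\ge2$, then $V(r)\approx r$ for $r\ge1$.
\item[III.] If $X$ is complete, then $\Mod_1(\Gamma_i)>0$ for all $i$, and every vector $(c_1,\dots,c_N)$ occurs.
\end{enumerate}
\end{theorem}

Together with Corollary \ref{cor}, this settles the problem for complete doubling spaces supporting a $p$-Poincar\'e inequality: \emph{uniqueness fails if and only if $p=1$, the space has at least two ends, and $V(r)\approx r$ for $r\ge1$.}

Uniqueness is an empty statement when $\Mod_p(\Gamma^\infty)=0$. In \cite[Theorem 1.2]{KN} this case is characterized by volume growth (measured on annuli), assuming completeness and the three hypotheses above. Here too, doubling and the chain property are not needed.

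\begin{theorem}\label{thm-mod}
Let $1\le p<\infty$ and let $X$ be proper. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Lambda_p(r)\lesssim r^p$ for $r\ge1$;
\item[(b)] the $p$-Poincar\'e inequality holds for the balls $B(O,r)$, $r\ge1$, and there is $K\geq 1$ such that $\mu(\{|x|\le r\})\le KV(r)$ for $r\ge1$.
\end{enumerate}
Then $\Mod_p(\Gamma^\infty)>0$ if and only if $\mathcal R_p(O)<\infty$.
\end{theorem}

The last condition in (b) holds if the spheres about $O$ are null sets, or if $\mu$ is doubling. The earlier volume characterizations of $p$-parabolicity in \cite{HoK} and \cite[Theorem 5.5]{BBL} use doubling. The latter needs it only at one point, but also assumes reverse doubling and a $p_0$-Poincar\'e inequality with $p_0<p$ there.

Let us describe the other work closest to ours. Limits along almost every path are classically tied to functions of finite energy that vanish at the ideal boundary; see Yamasaki \cite{Y} for networks. For $p>1$, Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS} proved the finite-energy Liouville theorem in doubling spaces with a $p$-Poincar\'e inequality, without a chain condition. In proper spaces they also characterized this Liouville property by the absence of two well-separated $p$-hyperbolic sequences. The complete doubling case of the uniqueness in Corollary \ref{cor} should therefore be regarded as implicit in \cite{BBS}. That route depends on the Harnack inequality, and so on doubling and on $p>1$. Our proof uses no $p$-harmonic functions. It bounds $\Lambda_p(r)$ from below by the smaller of the volumes of two level sets. This is related to the result of Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS} that the Poincar\'e constant of suitable manifolds with ends is governed by the second largest end.

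The paper is organized as follows. Section \ref{sec2} contains preliminaries. Theorem \ref{thm-main} and Corollary \ref{cor} are proved in Section \ref{sec3}, Theorem \ref{thm-sharp} in Section \ref{sec4}, and Theorems \ref{thm-one} and \ref{thm-mod} in Section \ref{sec5}.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, points and radii involved, and $A\approx B$ if $A\lesssim B\lesssim A$. The mean of $u$ over $E$ is $u_E$. We set $B_j=B(O,2^j)$, $A_j=B_j\setminus B_{j-1}$ and $\tau B(x,r)=B(x,\tau r)$.

\section{Preliminaries}\label{sec2}

\subsection{Modulus}
Curves are parameterized by arc length. The \emph{$p$-modulus} $\Mod_p(\Gamma)$ of a family $\Gamma$ of locally rectifiable curves is the infimum of $\int_X\rho^p\,d\mu$ over the Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. It is countably subadditive. A family of modulus zero is called \emph{$p$-exceptional}, and ``$p$-a.e.'' means outside such a family. A family is $p$-exceptional if and only if some Borel function $0\le\rho\in L^p(X)$ has infinite integral over each of its curves \cite[Lemma 5.2.8]{HKST}. By the Vitali--Carath\'eodory theorem, $\rho$ may be taken lower semicontinuous.

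A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a nonconstant rectifiable curve from $x$ to $y$. The left side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite. If $g\in L^p(X)$, then $\int_\gamma g\,ds<\infty$ for $p$-a.e.\ $\gamma\in\Gamma^\infty$, and \eqref{limit} exists and is finite for all these $\gamma$.

Since balls have finite measure, we may fix a continuous decreasing function $\varphi>0$ such that $\rho_0(x):=\varphi(|x|)$ belongs to $L^p(X)$. An infinite curve with $\int_\gamma\rho_0\,ds<\infty$ spends finite time in every ball. As it is $1$-Lipschitz, it follows that
\begin{equation}\label{escape}
\lim_{t\to\infty}|\gamma(t)|=\infty\quad\text{for $p$-a.e. }\gamma\in\Gamma^\infty.
\end{equation}

\subsection{Doubling and Poincar\'e inequalities}
The space is \emph{doubling} if $\mu(2B)\lesssim\mu(B)$ for all balls $B$. It supports a \emph{$(q,p)$-Poincar\'e inequality} if there are $C>0$ and $\lambda\ge1$ such that
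\[
\Big(\frac1{\mu(B)}\int_B|u-u_B|^q\,d\mu\Big)^{1/q}\le Cr\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\Big)^{1/p}
\]
for all balls $B=B(x,r)$, all $u$ integrable on balls, and all upper gradients $g$ of $u$. The case $q=1$ is the \emph{$p$-Poincar\'e inequality}. In a doubling space it implies the $(p,p)$-Poincar\'e inequality \cite[Theorem 5.1]{HaK}. The $(p,p)$-Poincar\'e inequality clearly gives $\Lambda_p(r)\lesssim r^p$ for $r\ge1$, but it does not imply doubling; see the example in \cite{AH}.

\begin{lemma}\label{lem-level}
Let $u\in\dot N^{1,p}(X)$ have an upper gradient $g\in L^p(X)$, and let $\Lambda_p(r)<\infty$. Then there is $a_r\in\mathbb R$ with
\begin{equation}\label{unbounded}
\int_{B(O,r)}|u-a_r|^p\,d\mu\le\Lambda_p(r)\int_Xg^p\,d\mu .
\end{equation}
Moreover, if $s<t$, $E=\{u\le s\}$ and $F=\{u\ge t\}$, then
\begin{equation}\label{level}
\min\{\mu(E\cap B(O,r)),\mu(F\cap B(O,r))\}\le\frac{2^p\Lambda_p(r)}{(t-s)^p}\int_Xg^p\,d\mu .
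\end{equation}
\end{lemma}

\begin{proof}
The truncation of $u$ at $\pm n$ has $g$ as an upper gradient, so it satisfies \eqref{unbounded} with some constant $a_{r,n}$. These constants are bounded, because $u$ is bounded on a subset of $B(O,r)$ of positive measure. Passing to a convergent subsequence and using Fatou's lemma gives \eqref{unbounded}. Since $|u-a_r|\ge(t-s)/2$ on all of $E$ or on all of $F$, \eqref{level} follows.
\end{proof}

In particular, if $\Lambda_p(r)<\infty$ for all $r$, then functions in $\dot N^{1,p}(X)$ are integrable on balls.

\subsection{Ends}\label{sec-ends}
In this subsection $X$ is doubling and supports a $1$-Poincar\'e inequality. The completion $\widehat X$, with the measure $E\mapsto\mu(E\cap X)$, has the same two properties \cite[Proposition 7.1]{AS}. Hence $\widehat X$ is proper, and there is $L\ge1$ such that any $x,y\in\widehat X$ are joined by a curve of length at most $Ld(x,y)$ \cite[Theorem 8.3.2]{HKST}. Let $\Omega_R=\{x\in\widehat X:|x|>R\}$ for $R>0$. Then
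\begin{equation}\label{same}
x\text{ and }y\text{ lie in the same component of }\Omega_R\quad\text{if}\quad d(x,y)<(|x|-R)/L .
\end{equation}
So the components are open. As $\widehat X$ is connected, each has a nonempty boundary, contained in $\{|x|=R\}$. A component not contained in $\{|x|<2R\}$ therefore has a point with $|x|=2R$. By \eqref{same}, such points from different components are $R/L$-separated. By doubling, their number is bounded independently of $R$.

Consequently the number of unbounded components of $\Omega_R$ is bounded, and their union has bounded complement. Each of them thus contains an unbounded component of $\Omega_{R'}$ for every $R'>R$. Their number is then nondecreasing in $R$, and equals a constant $N$ for all $R\ge R_0$, for some $R_0\ge1$.

We call the unbounded components $U_1,\dots,U_N$ of $\Omega_{R_0}$ the \emph{ends}. For $R\ge R_0$, the set $U_i$ contains exactly one unbounded component $U_i(R)$ of $\Omega_R$, and $U_i\setminus U_i(R)$ is bounded. Since a curve can leave $U_i$ only through $\{|x|=R_0\}$, the function
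\begin{equation}\label{fi}
f_i(x)=\chi_{U_i}(x)\min\{1,|x|-R_0\},\qquad x\in X,
\end{equation}
has $\chi_{B(O,R_0+1)}$ as an upper gradient.

\section{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor}}\label{sec3}

The first lemma is the standard volume test for parabolicity (compare \cite{HoK} and \cite[Lemma 4.2]{KN}), applied to a subset of $X$.

\begin{lemma}\label{lem-thin}
Let $E\subset X$ be measurable. Suppose that $\mu(E\cap A_j)\le m_j$ for $j\ge1$, where $m_j>0$ and $\mathcal S_p(m_j)=\infty$. Then the infinite curves that eventually stay in $E$ form a $p$-exceptional family.
\end{lemma}

\begin{proof}
After enlarging $E$ by a null set, we may assume that it is Borel. By subadditivity it suffices to fix $k\geq 1$ and consider the family $\Gamma$ of those $\gamma\in\Gamma^\infty$ for which $\gamma(t_0)\in B_k$ and $\gamma([t_0,\infty))\subset E$ for some $t_0$. Such a curve spends time at least $2^{j-1}$ in $E\cap A_j$ for each $j>k$. Hence, if $\alpha_{k+1},\dots,\alpha_n\ge0$ have sum $1$, the function $\sum_j\alpha_j2^{1-j}\chi_{E\cap A_j}$ is admissible, and
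\[
\Mod_p(\Gamma)\le2^p\sum_{j=k+1}^n\alpha_j^p\,2^{-jp}\mu(E\cap A_j).
\]
If $p=1$, put all the weight on an index $j>k$ for which $2^{-j}m_j$ is as small as we please. If $p>1$, let $\beta_j=(2^{jp}/m_j)^{1/(p-1)}$, $S_n=\sum_{j=k+1}^n\beta_j$ and $\alpha_j=\beta_j/S_n$. Then $\Mod_p(\Gamma)\le2^pS_n^{1-p}\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $\Mod_p(\Gamma^\infty)>0$. Let $u\in\dot N^{1,p}(X)$. Denote by $\Gamma_{<s}$ and $\Gamma_{>s}$ the families of infinite curves for which \eqref{limit} exists, is finite, and is less than $s$, respectively greater than $s$.

Let $s<t$, and put
\[
e_j=1+\mu(\{u\le s\}\cap B_j),\qquad e_j'=1+\mu(\{u\ge t\}\cap B_j).
\]
By \eqref{level} and $\Lambda_p\ge1$, we have $\min\{e_j,e_j'\}\le C\Lambda_p(2^j)$ with $C$ independent of $j$. Since $\mathcal P_p(O)=\infty$, it follows that
\[
\mathcal S_p(e_j)+\mathcal S_p(e_j')\ge\mathcal S_p(\min\{e_j,e_j'\})=\infty .
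\]
The curves in $\Gamma_{<s}$ eventually stay in $\{u\le s\}$, and those in $\Gamma_{>t}$ eventually stay in $\{u\ge t\}$. Lemma \ref{lem-thin} therefore shows that
\begin{equation}\label{dichotomy}
\Mod_p(\Gamma_{<s})=0\quad\text{or}\quad\Mod_p(\Gamma_{>t})=0\qquad\text{whenever }s<t .
\end{equation}

Let $c=\sup\{s:\Mod_p(\Gamma_{<s})=0\}\in[-\infty,\infty]$. Then $\Gamma_{<s}$ is $p$-exceptional for all $s<c$. If $t>c$, then \eqref{dichotomy} with $s\in(c,t)$ shows that $\Gamma_{>t}$ is $p$-exceptional. Taking the union over rational $s$ and $t$, we get $u(\gamma(\infty))=c$ for $p$-a.e.\ $\gamma\in\Gamma^\infty$. Finally, $c$ is finite, since $p$-a.e.\ limit is finite and $\Mod_p(\Gamma^\infty)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The terms of the series $\mathcal P_p(O)$ are bounded away from zero, so Theorem \ref{thm-main} applies. Suppose that $\Mod_p(\Gamma^\infty)>0$. Let $\varepsilon>0$ and $E=\{|u-c|<\varepsilon\}$. Since $p$-a.e.\ infinite curve eventually stays in $E$, Lemma \ref{lem-thin} gives $\mathcal S_p(1+\mu(E\cap B_j))<\infty$. As $p>1$, this is a convergent series, and its terms tend to zero. Hence $r^p/\mu(E\cap B(O,r))\to0$, and so also $r^p/V(r)\to0$. With $g$ and $a_r$ as in \eqref{unbounded},
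\[
(|a_r-c|-\varepsilon)_+^p\,\mu(E\cap B(O,r))\le\int_{B(O,r)}|u-a_r|^p\,d\mu\lesssim r^p\int_Xg^p\,d\mu .
\]
Since $\varepsilon$ is arbitrary, we get $a_r\to c$. The same estimate gives $V(r)^{-1}\int_{B(O,r)}|u-a_r|^p\,d\mu\to0$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec4}

\begin{proof}[Proof of part I]
We construct a measure $d\mu=w\,dx$ on $\mathbb R$, with $O=0$, such that
\begin{equation}\label{line}
V(2^j)\lesssim m_j\qquad\text{and}\qquad\int_{\mathbb R}g\,dx\lesssim\|g\|_{L^p(\mu)}\quad\text{for all Borel }g\ge0 .
\end{equation}
This suffices. Indeed, the choice $a=u(0)$ in \eqref{Lambda} then gives $\Lambda_p(2^j)\lesssim m_j$. Also, each of the two half-lines has positive modulus, and $\max\{-1,\min\{x,1\}\}$ has different limits along them.

If $p=1$, take $w=1$. If $p>1$, let $\beta_k=(2^{kp}/m_k)^{1/(p-1)}$ and $\psi_j=\inf_{k\ge j}2^{j-k}m_k$. Then $\psi_j>0$ since $2^{-kp}m_k\to\infty$. Moreover, $\sum_{i\le j}\psi_i\le2m_j$ and
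\[
\mathcal S_p(\psi_j)=\sum_{j\ge1}\sup_{k\ge j}2^{j-k}\beta_k\le2\sum_{k\ge1}\beta_k<\infty .
\]
Put $w=\psi_1/2$ on $B_1$ and $w=2^{-j}\psi_j$ on $A_j$ for $j\ge2$. Then $V(2^j)\le4m_j$ and $\int_{\mathbb R}w^{1/(1-p)}dx\le 2\mathcal S_p(\psi_j)<\infty$. H\"older's inequality gives \eqref{line}.
\end{proof}

\begin{proof}[Proof of part II]
Fix an integer $b>2^{p-1}$ and let $\beta=\log_2b>p-1$. Let $T$ be the metric tree that starts from its root $O$ as a single branch, and in which every branch splits into $b$ branches at each of the distances $1,2,4,\dots$ from $O$. The number $n(t)$ of points of $T$ at distance $t$ from $O$ satisfies $n(t)\approx1+t^\beta$.

Attach a half-line $H=[0,\infty)$ at $O$, and give $X=T\cup H$ the path metric. Let $\mu$ be the length measure on $T$ and $e^t\,dt$ on $H$. Then $X$ is proper and geodesic, and its balls are convex.

\emph{Step 1: uniqueness fails.} By H\"older's inequality, the single curve $H$ has positive $p$-modulus. Suppose that $\rho$ is admissible for the geodesic rays from $O$ in $T$. Choose such a ray at random, uniformly at each branching. Taking expectations gives
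\[
1\le\int_T\frac{\rho(y)}{n(|y|)}\,d\mu(y)\le\|\rho\|_{L^p(X)}\Big(\int_0^\infty n(t)^{-\frac1{p-1}}dt\Big)^{1-1/p}.
\]
The last integral is finite, so these rays have positive modulus too. The function $\chi_T(y)\min\{1,|y|\}$ belongs to $\dot N^{1,p}(X)$. It has limit $1$ along these rays and limit $0$ along $H$.

\emph{Step 2: a volume estimate.} We claim that for $x\in T$, $r>0$ and $s=(r-|x|)_+$,
\begin{equation}\label{treevol}
\mu(T\cap B(x,r))\lesssim r+s^{\beta+1}.
\end{equation}
The points $y\in T$ with $|y|\le2s$ have measure $\lesssim s+s^{\beta+1}$, and $s\le r$. Let $y\in T\cap B(x,r)$ with $|y|>2s$, and let $h$ be the length of $[O,x]\cap[O,y]$. Then $|x|+|y|-2h<r$, so $|y|<2h+s$, and hence $h>|y|/4$. Thus $y$ descends from the point of $[O,x]$ at distance $|y|/4$ from $O$. For each value of $|y|$ there are at most $b^2$ such points, and $|y|$ ranges over an interval of length at most $2r$. This proves \eqref{treevol}.

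\emph{Step 3: the Poincar\'e inequality.} Fix $1\le q<p$ and $B=B(x,r)$. Let $g$ be an upper gradient of $u$ with $G:=\|g\|_{L^p(B)}<\infty$. To obtain the $(q,p)$-Poincar\'e inequality with $\lambda=1$, it suffices to find $a\in\mathbb R$ with
\begin{equation}\label{goal}
\int_B|u-a|^q\,d\mu\lesssim r^q\mu(B)^{1-q/p}G^q .
\end{equation}
Since $\mu$ dominates the length measure, H\"older's inequality gives
\begin{equation}\label{morrey}
|u(y)-u(z)|\le d(y,z)^{1-1/p}G\qquad\text{for }y,z\in B .
\end{equation}
If $B\cap H=\emptyset$, let $a=u(x)$ and $\tau=0$. Otherwise $B\cap H$ is an interval with endpoints $\sigma<\tau$, and we let $a$ be the limit of $u$ at $\tau$ from within this interval. In both cases $|u-a|\le(2r)^{1-1/p}G$ on $B$, by \eqref{morrey}.

Suppose that $B\cap T\ne\emptyset$. Then $\tau=0$ or $O\in B$. So $\tau\le2r$ and $\mu(B)\ge\max\{r,e^\tau-1\}$. If $x\in T$, then $\tau=(r-|x|)_+$. If $x\in H$, then $B\cap T\subset B(O,\tau)$. In either case \eqref{treevol} yields
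\[
\mu(B\cap T)\lesssim r+\tau^{\beta+1}\lesssim r+\tau^{q/p}(e^\tau-1)^{1-q/p}\lesssim r^{q/p}\mu(B)^{1-q/p},
\]
where we used $q<p$. Multiplying by $(2r)^{q-q/p}G^q$, we see that the integral over $B\cap T$ obeys the bound in \eqref{goal}.

Suppose that $B\cap H\ne\emptyset$, and let $\ell=\min\{1,\tau-\sigma\}\le2r$. For $t\in(\sigma,\tau)$,
\[
|u(t)-a|\le G\Big(\int_t^\tau e^{-y/(p-1)}dy\Big)^{1-1/p}\lesssim G\,\ell^{1-1/p}e^{-t/p}.
\]
Using $q<p$ again, and $\mu(B\cap H)\approx\ell e^\tau$, we obtain
\[
\int_{B\cap H}|u-a|^q\,d\mu\lesssim G^q\ell^{q-q/p}\int_\sigma^\tau e^{(1-q/p)t}dt\lesssim G^q\ell^q(\ell e^\tau)^{1-q/p}\lesssim r^q\mu(B)^{1-q/p}G^q .
\]
This completes the proof of \eqref{goal}.
\end{proof}

\begin{remark}
The value $\lambda=1$ in part II is no accident. If all spheres are null sets, then a $p$-Poincar\'e inequality with $\lambda>1$ already forces doubling, and hence uniqueness for $p>1$. Here is a proof, by an iteration in the spirit of \cite{KMR,AH}.

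Fix a ball $B(x,R)$. As spheres are null, there are radii $R\ge r_k\downarrow0$ with $\mu(B(x,r_k))=2^{-k}\mu(B(x,R))$. Apply the Poincar\'e inequality on $B(x,r_k)$ to the piecewise linear radial function that equals $1$ on $B(x,r_{k+2})$ and $0$ outside $B(x,r_{k+1})$. The left side is at least $1/4$, so
\[
r_{k+1}-r_{k+2}\le4CR\,2^{-k/p}\qquad\text{whenever }r_k\ge R/\lambda .
\]
Choose $n$ with $4C\sum_{k\ge n}2^{-k/p}<\lambda^{-1/2}-\lambda^{-1}$. If $r_{n+1}\ge\lambda^{-1/2}R$, induction gives $r_k\ge R/\lambda$ for all $k$, which is impossible. Hence $\mu(B(x,\lambda^{-1/2}R))\ge2^{-n-1}\mu(B(x,R))$, and $\mu$ is doubling. We do not know whether the assumption on spheres is needed.
\end{remark}

\section{Proofs of Theorems \ref{thm-one} and \ref{thm-mod}}\label{sec5}

Both lower bounds for the modulus rest on the following form of a standard compactness argument.

\begin{lemma}\label{lem-exhaust}
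Let $X$ be proper and let $U\subsetneq X$ be open with bounded boundary. Suppose that the infinite curves contained in $\overline U$ form a $p$-exceptional family. Then there are Borel functions $\rho\in L^p(X)$ and $v:X\to[0,\infty]$ such that $v=0$ on $X\setminus U$ and, for each $0<M<\infty$, the set $\{x\in U:v(x)\le M\}$ is bounded and $\rho$ is an upper gradient of $\min\{v,M\}$.
\end{lemma}

\begin{proof}
Take a lower semicontinuous $\rho\in L^p(X)$ with $\rho\ge\rho_0$ and $\int_\gamma\rho\,ds=\infty$ for every infinite curve in $\overline U$. Let $v(x)=\inf\int_\gamma\rho\,ds$, where the infimum is over the rectifiable, possibly constant, curves from $X\setminus U$ to $x$. Then $v=0$ on $X\setminus U$. Concatenating curves shows that $\rho$ is an upper gradient of $\min\{v,M\}$.

Let $x_n\in U$ with $v(x_n)\le M$. Choose curves $\gamma_n:[0,\ell_n]\to\overline U$ from $\partial U$ to $x_n$ with $\int_{\gamma_n}\rho\,ds\le M+1/n$, and extend them by constants to $[0,\infty)$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence for which $\ell_n\to\ell\in[0,\infty]$ and $\gamma_n$ converges locally uniformly to a $1$-Lipschitz map $\gamma$ into $\overline U$. Lower semicontinuity and Fatou's lemma give
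\[
\int_{\gamma}\rho\,ds\le\int_0^\ell\rho(\gamma(t))\,dt\le M .
\]
If $\ell=\infty$, then $\gamma$ is unbounded because $\rho\ge\rho_0$, and this contradicts the choice of $\rho$. So $\ell<\infty$, $x_n\to\gamma(\ell)$ and $v(\gamma(\ell))\le M$. Hence $\{x\in U:v(x)\le M\}$ is bounded and $\{v\le M\}$ is closed. In particular, $v$ is Borel.
\end{proof}

The next lemma replaces the annular chains of \cite{KN} by Whitney-type chains, as used in \cite{HaK,HoK}. These chains may cross arbitrarily many annuli. We use the notation of Section \ref{sec-ends}, and put
\[
\kappa=\frac1{8\lambda L},\qquad W_x=B(x,\kappa|x|)\quad\text{for }x\in X\setminus\{O\}.
\]

\begin{lemma}\label{lem-chain}
Under the assumptions of Theorem \ref{thm-one}, let $u\in\dot N^{1,1}(X)$ have an upper gradient $g\in L^1(X)$. If $R\ge R_0$ and $x,y\in X\cap U_i(R)$, then
\[
|u_{W_x}-u_{W_y}|\lesssim\int_{X\setminus B(O,R/2)}g\,d\mu .
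\]
\end{lemma}

\begin{proof}
Since $\mathcal R_1(O)<\infty$, we have $V(r)\gtrsim r$ for $r\ge1$. Let $z,z'\in X$ with $|z|\ge1$ and $d(z,z')\le2\kappa|z|$. Then $W_{z'}\subset4W_z$ and $4\lambda W_z\subset B(z,|z|/2)$. By doubling, $W_z$ and all these balls have measure comparable to $V(|z|)\gtrsim|z|$. The Poincar\'e inequality on $4W_z$ thus gives
\begin{equation}\label{step}
|u_{W_z}-u_{W_{z'}}|\lesssim\frac{|z|}{V(|z|)}\int_{4\lambda W_z}g\,d\mu\lesssim\int_{B(z,|z|/2)}g\,d\mu .
\end{equation}

Let $Z\subset X\cap U_i(R)$ be a maximal set for which the balls $\frac1{10}W_z$, $z\in Z$, are pairwise disjoint. By doubling, the balls $B(z,|z|/2)$, $z\in Z$, have bounded overlap. None of them meets $B(O,R/2)$. By maximality, each point of $X\cap U_i(R)$ is within distance $\kappa|z|/4$ of some $z\in Z$. Let $z_x,z_y\in Z$ be such points for $x$ and $y$.

Since $X$ is dense in $\widehat X$, the open balls of $\widehat X$ with centres $z\in Z$ and radii $\kappa|z|/2$ cover the connected set $U_i(R)$. So there are distinct points $z_x=z_0,\dots,z_n=z_y$ in $Z$ such that consecutive balls meet. Then $d(z_l,z_{l+1})\le2\kappa|z_l|$. Sum \eqref{step} over the pairs $(z_x,x)$, $(z_y,y)$ and $(z_l,z_{l+1})$, and use the bounded overlap.
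\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
I. By \eqref{escape}, $1$-a.e.\ infinite curve eventually stays in $U_1\cup\dots\cup U_N$, and hence in a single $U_i$. Let $u\in\dot N^{1,1}(X)$ have an upper gradient $g\in L^1(X)$. By Lemma \ref{lem-chain}, $u_{W_x}$ tends to some $c_i\in\mathbb R$ as $|x|\to\infty$ in $X\cap U_i$.

Fix $\varepsilon>0$ and let $E=\{x\in X\cap U_i:|u(x)-c_i|>2\varepsilon\}$. By doubling, $E\cap A_j$ is covered by a bounded number of balls $W_x$ with $x\in E\cap A_j$. For large $j$ we have $|u-u_{W_x}|>\varepsilon$ on $E\cap W_x$ for each of these balls. The Poincar\'e inequality gives
\[
\varepsilon\,\mu(E\cap A_j)\lesssim2^j\int_{X\setminus B_{j-2}}g\,d\mu=o(2^j).
\]
By Lemma \ref{lem-thin} with $m_j=1+\mu(E\cap A_j)$, we have $|u(\gamma(\infty))-c_i|\le2\varepsilon$ for $1$-a.e.\ $\gamma\in\Gamma_i$. Now let $\varepsilon\to0$ along a sequence.

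II. We already know that $V(r)\gtrsim r$. For large $r$, choose $x_i\in X\cap U_i$ with $r/4<|x_i|<r/2$, $i=1,2$. By \eqref{same}, $W_{x_i}\subset U_i\cap B(O,r)$. The function $f_1$ of \eqref{fi} equals $1$ on $W_{x_1}$ and $0$ on $W_{x_2}$. Doubling and \eqref{level} yield $V(r)\lesssim\Lambda_1(r)V(R_0+1)\lesssim r$.

III. Here $X=\widehat X$. Suppose that $\Mod_1(\Gamma_i)=0$. Fix $x\in U_i$ and $R>R_0$ with $W_x\subset B(O,R)$. Since $\overline{U_i(R)}\subset U_i$, Lemma \ref{lem-exhaust} applies to $U=U_i(R)$. Let $u=\min\{v,M\}$. Then $u=0$ on $W_x$. If $y\in U$ and $|y|$ is large, then $W_y\subset U$ by \eqref{same}, and $u=M$ on $W_y$. Lemma \ref{lem-chain}, applied with the radius $R_0$, gives $M\lesssim\int_X\rho\,d\mu$ for every $M$, a contradiction. Finally, the function $\sum_ic_if_i$ realizes any given vector $(c_1,\dots,c_N)$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 1.1]{KN} uses that the \emph{dilated} balls of each chain lie in an annulus. Understood in this way, the annular chain property forces $N=1$: otherwise $f_1$ would be a.e.\ constant along a distant chain from $U_1$ to $U_2$. So Theorem \ref{thm-one} contains the case $p=1$ of that theorem. This reading is needed. On two half-lines in the plane that meet at the angle $\pi/6$, a chain of balls of radius $s$ can pass from one half-line to the other at distance $3s/2$ from the vertex, and yet uniqueness fails for $p=1$.
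\end{remark}

The last proof uses Maz'ya's truncation method (see \cite{HaK}). It divides the energy among disjoint level sets, so no chains of balls are needed.

\begin{proof}[Proof of Theorem \ref{thm-mod}]
If $\mathcal R_p(O)=\infty$, then $\Mod_p(\Gamma^\infty)=0$ by Lemma \ref{lem-thin} with $E=X$. Assume that $\mathcal R_p(O)<\infty$, so that $V(r)\to\infty$. We first choose radii $1=r_0<r_1<\dots$ tending to infinity and numbers $\theta_k>0$.

In case (a), let $r_k=2^k$ and $\theta_k=2^{kp}/V(2^k)$. In case (b), let
\[
r_{k+1}=\sup\{r:V(r)\le2KV(r_k)\},\qquad\theta_k=r_{k+1}^p/V(r_{k+1}).
\]
Since $V$ is left-continuous and its right limit at $r\ge1$ is at most $KV(r)$, we have
\[
2V(r_k)\le V(r_{k+1})\le2KV(r_k).
\]
Thus for the radii $r_k$ in $[2^j,2^{j+1})$, the volumes $V(r_k)$ are at least $V(2^j)$ and grow geometrically. In both cases, therefore, $\mathcal R_p(O)<\infty$ implies that
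\[
\Theta:=\Big(\sum_k\theta_k^{\frac1{p-1}}\Big)^{p-1}<\infty\quad\text{if }p>1,\qquad\Theta:=\sup_k\theta_k<\infty\quad\text{if }p=1 .
\]

Suppose that $\Mod_p(\Gamma^\infty)=0$. Apply Lemma \ref{lem-exhaust} to $U=\{|x|>1\}$, and let $u=\min\{v,M\}$. Let $s_k$ be a median of $u$ on $B(O,r_k)$, and put $t_k=\max\{s_0,\dots,s_k\}$. Then $t_0=0$. Since $\{u<M\}$ is bounded and $V(r_k)\to\infty$, we have $t_k=M$ for large $k$. The sets $D_k=\{t_k<u<t_{k+1}\}$ are pairwise disjoint. We claim that
\begin{equation}\label{median}
(t_{k+1}-t_k)^p\lesssim\theta_k\int_{D_k}\rho^p\,d\mu .
\end{equation}

We may assume that $t_{k+1}>t_k$, so that $t_{k+1}=s_{k+1}$. Let $w=\min\{\max\{u,t_k\},t_{k+1}\}$. It takes each of the values $t_k$ and $t_{k+1}$ on a subset of $B(O,r_{k+1})$ of measure at least $V(r_k)/2$. Along a rectifiable curve with $\int_\gamma\rho\,ds<\infty$, the function $w$ is absolutely continuous, with derivative bounded a.e.\ in absolute value by $\rho\chi_{D_k}$. Hence $\rho\chi_{D_k}+\varepsilon\rho$ is an upper gradient of $w$ for every $\varepsilon>0$. On $B(O,r_{k+1})$, apply \eqref{level} in case (a) and the $p$-Poincar\'e inequality in case (b). Letting $\varepsilon\to0$ gives \eqref{median}.

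By \eqref{median} and H\"older's inequality,
\[
M=\sum_k(t_{k+1}-t_k)\lesssim\sum_k\theta_k^{1/p}\Big(\int_{D_k}\rho^p\,d\mu\Big)^{1/p}\le\Theta^{1/p}\|\rho\|_{L^p(X)} .
\]
Since $M$ is arbitrary, this is a contradiction.
\end{proof}

\end{document}
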